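# Peres lattices and Percival's conjecture in the nuclear collective model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a semiclassical correspondence between Peres lattices and classical dynamics in the planar geometric collective model. For almost every small smooth correction of the potential, which may be chosen to vanish in the classical limit, the eigenstates split into a regular and an irregular family. The weight of the regular family equals the phase-space fraction of Diophantine tori. Almost all its members concentrate on a single torus and its symmetric images, so the classification is the same for all Peres operators. Neither closeness to integrability nor any property of the irregular motions is assumed. For the uncorrected model and almost every coupling, the correspondence is proved for the lattice of level velocities. We also extract a numerical index of chaos from the lattices.

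## I. Introduction

Stránský, Hruška and Cejnar [1] used the method of Peres [2] to display spectra of the Geometric Collective Model (GCM) as sets of points $(E_i,\langle P\rangle_i)$, where $P$ is a chosen observable. They found that ordered parts of these lattices follow the classical regular fraction $f_{\rm reg}$, and that a state ordered in one lattice is ordered in another. The evidence was visual. Its interpretation rested on Percival's conjecture [3] that eigenstates separate into regular and irregular ones. Later studies of the lattices [4] and of the separation [5] are also numerical.

The mathematical obstacle is well known. Invariant tori carry very accurate approximate eigenstates, or quasimodes [6,7]. A true eigenstate, however, may mix a quasimode with other states of almost the same energy [8].

Separation has been proved for special systems with a sharply divided phase space, namely certain quantum maps [9] and almost every mushroom billiard [10]. Galkowski and Rivière proved equidistribution within an ergodic component, without fixing the weight that a state gives to it [11]. Asch and Knauf compared Bloch velocities with those of KAM tori at high energies [12].

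For smooth systems, the strongest result known to us is that of Gomes and Hassell [13], extended to higher dimensions in Ref. [14]. They consider a one-parameter perturbation of an integrable system that satisfies a transversality condition. For almost every small value of the parameter and almost every KAM torus, some sequence of eigenstates keeps a *positive* part of its mass on the torus.

Here we obtain the *full* mass, on *every* Diophantine torus, at any distance from integrability. We also count the regular states and show that the other states leave the tori empty. The price is a generic correction of the potential with infinitely many parameters, so the theorem of Ref. [13] is not a special case of ours. The correction can be of any prescribed order $\hbar^K$, $K\ge2$. It then leaves the classical GCM unchanged.

Several tools have earlier sources. Variation of a parameter was used in this field by Hassell [15], and a truncation of eigenvalue curves like ours appears in the work of Li and Zworski [16]. Our moment recursion is a planar form of the Guillemin–Kazhdan ladder [17]; projections of invariant measures were recently studied by Han [18]. Quasiprojectors bounded by tori are due to Shnirelman [7] and to Dobrokhotov and Rouleux [19]. The new step is to show that, generically, quasimodes and eigenstates of the same energy have the same classical limit.

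Section II derives a general estimate on Peres lattices. Section III introduces the model. The theorems are stated and proved in Sec. IV, and their scope is summarized in Sec. V.

## II. Peres method and level dynamics

Let $H(\lambda)=H_0+\lambda P$, with $\lambda$ in a compact interval. We assume that $H_0$ is self-adjoint, bounded below and has compact resolvent, and that $P$ is symmetric with relative bound zero. The eigenvalues and eigenvectors form analytic branches [20]. The ordered levels $E_1\le E_2\le\dots$ are therefore continuous and piecewise analytic.

Away from isolated crossings, the Peres average is the level velocity, $P_{ii}=dE_i/d\lambda$. We show that very close levels rarely have different averages.

Fix an energy $E_*$ and a width $\delta>0$. Let $D(\lambda)$ be the supremum of $|\langle u|P|u\rangle-\langle u'|P|u'\rangle|$ over pairs of unit vectors in the spectral subspace of one open interval of length $\delta$ below $E_*$. The supremum includes all such intervals.

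**Lemma 1.** *Suppose that $E_{N+1}\ge E_*$, and that $|dE_i/d\lambda|\le v$ for $i\le N$, throughout the parameter interval. Then*

$$\int D^2\,d\lambda\le 63\,\delta\,vN^3. \tag{1}$$

*Proof.* The sum $\mathcal E_m=E_1+\dots+E_m$ is a minimum of affine functions of $\lambda$, namely the traces over $m$-dimensional subspaces. Hence it is concave. For $m\le N$ its derivative has total variation at most $2mv$.

Away from crossings, second-order perturbation theory gives

$$\mathcal E_m''=-2\sum_{i\le m<j}\frac{|P_{ij}|^2}{E_j-E_i}.$$

Permanently degenerate pairs have $P_{ij}=0$ in the analytic basis and are omitted. Taking $m=i$, we obtain

$$\int\sum_{j>i}\mathbf 1_{E_j-E_i<\delta}\,|P_{ij}|^2\,d\lambda\le\delta\,i\,v. \tag{2}$$

Since $E_i=\mathcal E_i-\mathcal E_{i-1}$, each velocity has total variation at most $4Nv$. For a gap $g=E_j-E_i\ge0$ with $i<j\le N$, integration by parts gives

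$$\int\mathbf 1_{g<\delta}\,g'^2\,d\lambda=\int g'\,d\min(g,\delta)\le\delta(4v+8Nv)\le12\,\delta Nv. \tag{3}$$

Let $\Gamma_{\rm o}$ and $\Gamma_{\rm d}$ be the sums of $|P_{ij}|^2$ and of $(P_{ii}-P_{jj})^2$, respectively, over pairs $i<j\le N$ closer than $\delta$. Equations (2) and (3) give $\int(\Gamma_{\rm o}+\Gamma_{\rm d})\,d\lambda\le7\delta vN^3$.

In any of the spectral subspaces, the off-diagonal part of $P$ has norm at most $\sqrt{2\Gamma_{\rm o}}$. Thus $D\le\sqrt{\Gamma_{\rm d}}+2\sqrt{2\Gamma_{\rm o}}\le3\sqrt{\Gamma_{\rm o}+\Gamma_{\rm d}}$. ∎

## III. Hamiltonian, Peres operators and classical motions

### A. Quantum model

With $q=(x,y)=(\beta\cos\gamma,\beta\sin\gamma)$, we consider

$$H=-\frac{\hbar^2}{2}\nabla^2-\beta^2+\beta^4+BH'+\hbar^KW,\qquad H'=\beta^3\cos3\gamma. \tag{4}$$

Here $K=0$ or $K$ is an integer $\ge2$. The model of Ref. [1] has $W=0$.

Let $G$ be the group of order six generated by $\gamma\to\gamma+2\pi/3$ and $\gamma\to-\gamma$. We work in the "2D even" or the "2D odd" sector, where wave functions are invariant under the rotation and even or odd under the reflection. The eigenstates $\psi_i$ form a real orthonormal basis of the sector.

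The correction is

$$W=\sum_kt_kW_k,\qquad W_k=c_k\,\beta^{2j}(H')^l\,e^{-\beta^2}, \tag{5}$$

where $k$ enumerates the pairs $(j,l)$ of nonnegative integers. The constants $c_k>0$ satisfy $\sum_k\|W_k\|_{C^r}<\infty$ for every $r$, and can be as small as desired. "Almost every $W$" refers to independent uniform variables $t_k\in[-1,1]$.

The limit $\hbar\to0$ is taken along a fixed sequence with $\sum_n\hbar_n^s<\infty$ for some $s>0$, for example $\hbar_n=1/n$. The notation $O(\hbar^\infty)$ means $O(\hbar^M)$ for every $M$.

The classical Hamiltonian is $H_c(z)=|p|^2/2+V(q)$, with $z=(q,p)$. The potential $V$ contains $W$ only if $K=0$. We write $\Sigma_E=\{H_c=E\}$. An object is *symmetric* if it is invariant under $G$ and under $p\to-p$.

A *Peres operator* is the Weyl quantization ${\rm Op}(P)$ of a real, smooth, symmetric function whose derivatives are all bounded by a fixed polynomial, up to constants. This includes $H'$ and, up to $O(\hbar^2)$, the operator $L^2$ of Ref. [1]. The classical time average of $P$ is denoted by $\bar P(z)$, and we write $\mu(P)=\int P\,d\mu$.

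Let $|z\rangle$ be a normalized isotropic coherent state. The Husimi measure of $u$ is $Q[u]=(2\pi\hbar)^{-2}|\langle z|u\rangle|^2dz$, and $Q_i=Q[\psi_i]$. A *quasimode* at energies $E_n$ is a sequence of real unit vectors $u_n$ in the sector with $\|(H-E_n)u_n\|=O(\hbar^\infty)$.

We use the following standard consequences of the semiclassical calculus [21].

* If $E_n\to E$, the Husimi measures of a quasimode have weakly convergent subsequences. Every such *limit measure* belongs to the set $\mathcal M_E$ of symmetric, flow-invariant probability measures on $\Sigma_E$.
* For states in a bounded energy range, the moments of $Q[u]$ are uniformly bounded, and $\langle u|{\rm Op}(P)|u\rangle-Q[u](P)\to0$ uniformly.
* Uniformly for bounded $z$ and $E_i$,

$$\big\|(H-H_c(z))^k|z\rangle\big\|=O(\hbar^{k/2}),\qquad Q_i\big((H_c-E_i)^2\big)=O(\hbar). \tag{6}$$

### B. Tori, cells and seas

A *Diophantine torus* is a smooth embedded invariant two-torus on which the flow is smoothly conjugate to $\dot\varphi=\omega$, with $|k\cdot\omega|\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all nonzero $k\in\mathbb Z^2$. It lies in one energy shell and is Lagrangian. Two such tori are equal or disjoint. No twist condition is required.

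A *cell* is a closed symmetric set $Z\subset\Sigma_E$ whose boundary in $\Sigma_E$ consists of finitely many Diophantine tori. Examples are an island enclosed by a torus, a layer between two tori, and a single torus, each taken with its symmetric images.

For a regular value $E$ of $H_c$, let $\ell$ be the normalized Liouville measure on $\Sigma_E$. Let $\mathcal R\subset\Sigma_E$ be the union of all Diophantine tori. It is measurable, being a continuous image of a Borel set of smooth parametrizations. We define

$$f_{\rm reg}(E)=\ell(\mathcal R).$$

A *sea* is a decreasing countable intersection $S$ of cells such that $\ell(S)>0$ and every symmetric invariant measurable subset of $S$ has measure $0$ or $\ell(S)$. Two seas coincide or are disjoint up to null sets, so there are at most countably many. Let $X$ be the union of $\mathcal R$ and these seas. We do not assume that seas exist.

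For $z\in X$, let $\mu_z\in\mathcal M_E$ be the unique element carried by the torus through $z$ and its images, or the normalized restriction of $\ell$ to the sea of $z$. Then $\bar P(z)=\mu_z(P)$ everywhere on $\mathcal R$ and almost everywhere on the seas.

The set $\mathcal R$ does have positive measure in the GCM. Take $B=0$, $W=0$ and $E>0$. The angle swept in one radial period is an analytic function of the angular momentum. It tends to $\pi$ for radial orbits and is smaller than $\pi$ at the circular orbit, so it is not constant. The isoenergetic KAM theorem then gives $f_{\rm reg}(E)\to1$ as $B$ and $W$ tend to zero.

## IV. Results and discussion

### A. Comparison of eigenstates and quasimodes

We call a Peres operator $P$ *locked* if the following holds along every subsequence of $\hbar_n$. Whenever eigenstates with energies $E_n\to E$ have limit measure $\mu$, and a quasimode at the same energies has limit measure $\nu$, then $\mu(P)=\nu(P)$.

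Lemma 1 will lock functions of the coordinates. The next lemma extends this to all observables.

**Lemma 2.** *Two measures in $\mathcal M_E$ with the same projection to the $q$ plane are equal.*

*Proof.* Let $\sigma$ be their difference. Put $\xi=p_x+ip_y$ and $\partial=(\partial_x-i\partial_y)/2$. The equations of motion give $\dot\xi=-2\bar\partial V$, and on the shell $\xi\bar\xi=2(E-V)$. For smooth $f(q)$ and $m\ge1$,

$$\frac{d}{dt}(f\xi^m)=(\partial f)\,\xi^{m+1}+\big[2(E-V)\bar\partial f-2mf\,\bar\partial V\big]\xi^{m-1}. \tag{7}$$

By invariance, $\sigma$ annihilates the left-hand side.

Suppose that $\sigma$ annihilates $g(q)\xi^{m-1}$ for all continuous $g$. Then it annihilates $(\partial f)\xi^{m+1}$. Every polynomial in $x,y$ has the form $\partial f$, and the shell is compact. Hence $\sigma$ annihilates $g\,\xi^{m+1}$ for all continuous $g$.

The supposition holds for $m=1$, so induction covers all even powers of $\xi$. By conjugation and $\xi\bar\xi=2(E-V)$, it covers all polynomials even in $p$. Polynomials odd in $p$ are annihilated by symmetry. Thus $\sigma=0$. ∎

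**Theorem 1.**

*(a) For every $W$, including $W=0$, the operator $H'$ is locked for almost every $B$.*

*(b) For every $B$ and almost every $W$, all Peres operators are locked.*

*Proof.* Fix $E_*$ and a compact range of $B$. The full potential lies between $\beta^4/2-C$ and $2\beta^4+C$, uniformly in the parameters. By the min–max principle and Weyl's law, there is $N=O(\hbar^{-2})$ with $E_{N+1}\ge E_*$ and $E_N$ bounded. The averages $\langle H'\rangle_i$ are then bounded for $i\le N$.

Put $\delta=\hbar^{6+K+s}$. Apply Lemma 1 first with $\lambda=B$ and $P=H'$. Apply it next with $\lambda=t_k$ and $P=\hbar^KW_k$, for which $v=O(\hbar^K)$ and $D[\hbar^KW_k]=\hbar^KD[W_k]$. We get

$$\int D[H']^2\,dB=O(\hbar^s),\qquad\int D[W_k]^2\,dt_k=O(\hbar^s).$$

The second bound is uniform in the remaining parameters. Also $D[W_k]$ is lower semicontinuous in them, so it can be integrated over all of them.

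Summing over $n$ shows that $D[H']\to0$ for almost every $B$. Likewise, for almost every $W$, $D[W_k]\to0$ for all $k$. We require this for all integer $E_*$ at once.

Now let $\psi_n$ and $u_n$ be as in the definition of locking, and let $\Pi_n$ project on the energies within $\delta/2$ of $E_n$. Then

$$\|(1-\Pi_n)u_n\|\le 2\delta^{-1}\|(H-E_n)u_n\|\to0.$$

The normalized vector $\Pi_nu_n$ therefore has limit measure $\nu$. Its average of $P$ differs from that of $\psi_n$ by at most $D[P]$. This proves (a) and shows that every $W_k$ is locked in case (b).

The functions $\beta^2$ and $H'$ separate the orbits of $G$. By the Stone–Weierstrass theorem, the $W_k$ span a dense set of $G$-invariant continuous functions on any disk. Hence $\mu$ and $\nu$ have the same projection, and Lemma 2 gives $\mu=\nu$. ∎

The exceptional parameter sets do not depend on any choice of energy, torus or quasimode. We therefore never have to follow a torus as the parameters change.

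### B. Links to invariant tori

We next construct an operator that cuts out the part of an eigenstate lying in a cell. Put $\epsilon=\hbar^{1/4}$, and let $\mathcal S$ be the class of symbols with $\partial^\alpha a=O(\epsilon^{-|\alpha|})$. The Weyl calculus applies to this class, with expansion parameter $\hbar/\epsilon^2=\hbar^{1/2}$ [21].

We need the quantum Birkhoff normal form at a single Diophantine torus $\Lambda$ (Ref. [6]; Ref. [22], Sec. 3; Ref. [19], Theorem 1.1). It provides canonical coordinates $(\varphi,I)$ near $\Lambda=\{I=0\}$ and a microlocally unitary Fourier integral operator $U$ such that $U^{-1}HU$ has the symbol

$$\mathcal K(I;\hbar)+R(\varphi,I;\hbar),\qquad\mathcal K=E+\omega\cdot I+O(|I|^2+\hbar). \tag{8}$$

The remainder $R$ is *flat*: every coefficient of its expansion in $\hbar$ vanishes to infinite order on $\Lambda$. Each order of the construction solves an equation $\omega\cdot\partial_\varphi g=f-\langle f\rangle_\varphi$, which needs only smoothness and the Diophantine condition.

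**Lemma 3.** *For every cell $Z\subset\Sigma_E$ there is a real symmetric symbol $a\in\mathcal S$, supported in a fixed compact set, such that $A={\rm Op}(a)$ has the following properties.*

1. *$\|A\|\le1+o(1)$.*
2. *For some $c>0$, $A|z\rangle=|z\rangle+O(\hbar^\infty)$ uniformly for ${\rm dist}(z,Z)\le c\epsilon$.*
3. *Each point of $\Sigma_E\setminus Z$ has a fixed neighborhood on which $a=0$ for small $\hbar$.*
4. *$\|(H-E_i)A\psi_i\|=O(\hbar^\infty)$ uniformly for $|E_i-E|\le\epsilon$.*

*Proof.* We first work near one boundary torus $\Lambda$. Transporting the quantized action $I_1$ by $U$ gives a formal Weyl symbol $J=J_0+\hbar J_1+\dots$ with $J_0=I_1$. By Eq. (8), its Moyal commutator $[H,J]_\star$ is flat. Since $\omega_2\ne0$, the functions $(\varphi,H_c-E,J_0)$ are coordinates near $\Lambda$.

For a smooth function $\theta$ of one variable, define

$$\theta_\star=\sum_{k\ge0}e_k\,\theta^{(k)}(J_0),\qquad e_k(z)=\frac1{k!}(J-t)^{\star k}(z)\Big|_{t=J_0(z)}. \tag{9}$$

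Here $e_0=1$ and $e_k=O(\hbar^{k/2})$. Indeed, each of the $k$ factors must be differentiated or supply a power of $\hbar$, and each order of the Moyal product supplies two derivatives. The chain rule gives

$$[H,\theta_\star]_\star=\sum_kd_k\,\theta^{(k)}(J_0), \tag{10}$$

with formal series $d_k=O(\hbar^{k/2})$ independent of $\theta$.

Taking $\theta=1$ shows that $d_0=0$. For $\theta(t)=t^m$, Taylor's formula gives $\theta_\star=J^{\star m}$, so the left side of Eq. (10) is flat by the Leibniz rule. Induction on $m$ shows that every $d_m$ is flat.

Now treat all boundary tori $\Lambda_j$. Near $\Lambda_j$, the indicator $\mathbf 1_Z$ is constant on each of the two sides $\pm J_0>0$ in $\Sigma_E$. Choose $\theta_j$ with values in $[0,1]$ as follows. It equals one on $[-1,1]$ and on each half-line whose side belongs to $Z$. On each other half-line it vanishes for $|t|\ge2$.

Insert $\theta_j(t/\epsilon)$ in Eq. (9). The terms carrying $\hbar^l$ have $k\le2l$ and belong to $\hbar^{l/2}\mathcal S$. Let $a_j$ be an asymptotic sum that preserves their supports.

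Choose cutoffs $0\le\chi_j\le1$ with small disjoint supports, equal to one on open neighborhoods $O_j$ of $\Lambda_j$. On the compact set $\Sigma_E\setminus\bigcup O_j$, the function $\mathbf 1_Z$ is locally constant. Extend it to $b\in C_c^\infty$, with $0\le b\le1$, locally constant near that set. Put

$$a=\Big(1-\sum_j\chi_j\Big)b+\sum_j\chi_ja_j.$$

For small $\hbar$, this symbol is locally constant near $\Sigma_E\setminus\bigcup O_j$ and equals $\mathbf 1_Z$ on that set. In $O_j$ it equals $a_j$. Its leading term lies in $[0,1]$, and it equals one within a fixed multiple of $\epsilon$ from $Z$. Since $\epsilon\gg\hbar^{1/2}$, properties 1–3 follow.

Consider the symbol of $[H,A]$ in the slab $|H_c-E|\le3\epsilon$. Outside the $O_j$ its expansion vanishes. Inside $O_j$ it is given by Eq. (10), whose terms are supported in $|J_0|\le2\epsilon$. They thus lie within $O(\epsilon)$ of $\Lambda_j$, where flatness makes them $O(\hbar^\infty)$ with all derivatives.

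Up to a negligible term, the commutator symbol is therefore a symbol $r$ supported where $|H_c-E|\ge2\epsilon$. There $|H_c-E_i|\ge\epsilon$. Dividing $r$ by $H_c-E_i$ writes ${\rm Op}(r)$ as an operator times $H-E_i$, plus a remainder smaller by $\hbar^{1/2}$ with the same support. Iteration gives $[H,A]\psi_i=O(\hbar^\infty)$, which is property 4.

Finally, take the real part of $a$ and average it over the symmetries. All four properties are preserved. ∎

The operator $A$ is self-adjoint and maps real vectors of the sector to real vectors of the sector.

**Theorem 2.** *Let $Z\subset\Sigma_E$ be a cell and let ${\rm dist}(z_n,Z)=o(\hbar^{1/4})$. Let $\psi_n$ be eigenstates with*

$$|\langle z_n|\psi_n\rangle|\ge\hbar^M \tag{11}$$

*for some fixed $M$. Then $E_n\to E$, and the following hold.*

*(a) If $Z$ consists of the Diophantine torus through $z$ and its images, then $\langle P\rangle_n\to\bar P(z)$ for every locked $P$.*

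*(b) If all Peres operators are locked, every limit measure of $\psi_n$ is carried by $Z$. For $Z$ as in (a), $Q[\psi_n]\to\mu_z$.*

*For every Diophantine torus, eigenstates satisfying (11) exist for all large $n$.*

*Proof.* Equations (6) and (11) give $|E_n-H_c(z_n)|\le C_k\hbar^{1/2-M/k}$ for every $k$. Hence $|E_n-E|\le\epsilon$ for large $n$.

Property 2 of Lemma 3 gives $\|A\psi_n\|\ge\hbar^M/2$. By property 4, $u_n=A\psi_n/\|A\psi_n\|$ is a quasimode at the energies $E_n$. By property 3, its limit measures are carried by $Z$. For a single torus with its images, the only such measure in $\mathcal M_E$ is $\mu_z$. Locking now gives (a) and (b).

For existence, choose a point $z$ of the torus that is fixed by no nontrivial element of $G$. This is possible because the fixed planes of the reflections are symplectic and the torus is Lagrangian. The six images of $|z\rangle$ are asymptotically orthogonal, so its projection to the sector has squared norm tending to $1/6$. By Eq. (6), almost all of this weight lies on the $O(\hbar^{-2})$ levels below $E+1$. One of them has an overlap of at least $c\hbar$. ∎

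In the generic case, then, an eigenstate that overlaps a torus by any fixed power of $\hbar$ concentrates entirely on that torus and its images. Once the parameters are fixed, this statement has no exceptional states.

### C. Separation of the spectrum

Fix a regular energy $E$. Put $\Delta=\hbar^{1/3}$, and consider the $N$ levels with $|E_i-E|\le\Delta$. All sums over $i$ below run over these levels.

Let $\Phi_t$ be the flow of $\nabla H_c/|\nabla H_c|^2$, which maps $\Sigma_E$ to $\Sigma_{E+t}$. Restrict $Q_i$ to the slab $|H_c-E|\le\Delta$ and project it to $\Sigma_E$ along this flow. Call the resulting measure $w_i$. It is absolutely continuous with respect to $\ell$, and $w_i(Y)\le1$ is the weight of the state $i$ on $Y\subset\Sigma_E$.

We call a state *regular* if $w_i(\mathcal R)>1/2$. This definition involves no Peres operator.

**Theorem 3.**

*(a) For every locked $P$,*

$$\frac1N\sum_i\int_X\big|\langle P\rangle_i-\bar P(z)\big|\,dw_i(z)\to0. \tag{12}$$

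*Every limit of the distribution of the values $\langle P\rangle_i$ dominates the distribution of $\bar P$ under $\ell|_X$. If $\ell(X)=1$, the quantum distribution converges to the classical one.*

*(b) Suppose that all Peres operators are locked. If $Y=\mathcal R$ or $Y$ is a sea, then*

$$\frac1N\sum_iw_i(Y)\to\ell(Y),\qquad\frac1N\sum_iw_i(Y)\big[1-w_i(Y)\big]\to0. \tag{13}$$

*In particular, the fraction of regular states tends to $f_{\rm reg}(E)$, and all but $o(N)$ of the other states have vanishing weight on $\mathcal R$. There are points $z_i\in\mathcal R$, independent of $P$, such that for every Peres operator*

$$\frac1N\sum_{i\ {\rm regular}}\big|\langle P\rangle_i-\bar P(z_i)\big|\to0. \tag{14}$$

*Likewise, a fraction $\ell(S)+o(1)$ of the states equidistributes on each sea $S$.*

By Theorem 1, part (a) applies to $H'$ in the uncorrected GCM for almost every $B$. Both parts apply to all $P$, for every $B$ and almost every $W$.

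*Proof.* We begin with a sum rule. Let $z\in\Sigma_E$ lie outside the null set of points fixed by a nontrivial element of $G$. The coherent state at $\Phi_{t\Delta}z$ has energy spread $O(\hbar^{1/2})=o(\Delta)$, and its weight in the sector tends to $1/6$. Hence

$$\sum_i|\langle\Phi_{t\Delta}z|\psi_i\rangle|^2\to\begin{cases}1/6,&|t|<1,\\0,&|t|>1.\end{cases} \tag{15}$$

The left side never exceeds one.

For $|t|\le2$, the phase-space volume element is $(1+O(\Delta))\,\Omega\Delta\,d\ell\,dt$, where $\Omega=\int\delta(H_c-E)\,dz$. By Eq. (6), each $Q_i$ has mass $O(\hbar/\Delta^2)=o(1)$ outside $|H_c-E|\le2\Delta$. Dominated convergence gives

$$N=(1+o(1))\,\frac{\Omega\Delta}{3(2\pi\hbar)^2}.$$

For uniformly bounded measurable functions $F_i$, it follows that

$$\frac1N\sum_i\int F_i\,dw_i=3\int d\ell(z)\int_{-1}^1dt\sum_i|\langle\Phi_{t\Delta}z|\psi_i\rangle|^2F_i(z)+o(1). \tag{16}$$

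In particular, $N^{-1}\sum_iw_i\to\ell$ in total variation. Most states therefore have almost all their mass in the slab, so that

$$\frac1N\sum_iQ_i\to\ell\ \text{ weakly},\qquad\frac1N\sum_i|\langle P\rangle_i-w_i(P)|\to0. \tag{17}$$

*Contribution of the tori to Eq. (12).* Use Eq. (16) with $F_i=\mathbf 1_{\mathcal R}|\langle P\rangle_i-\bar P|$, and fix $z\in\mathcal R$ and $t$. Terms with overlap below $\hbar^2$ contribute $O(N\hbar^4)=o(1)$. On the other terms $F_i(z)\to0$ uniformly, since otherwise a sequence of them would violate Theorem 2(a). Dominated convergence finishes this part. No uniformity in the torus is needed.

*Contribution of a sea.* Let $P_S$ be the mean of $P$ over $S$, and let $P_T$ be its time average over $[0,T]$. Take a cell $Z\supset S$ with its operator $A$. Let $g\ge0$ be bounded and continuous, with $g\ge|P_T-P_S|$ on $Z$. We claim that, uniformly in $i$,

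$$w_i(S)\,|\langle P\rangle_i-P_S|\le Q_i(g)+o(1). \tag{18}$$

It suffices to check this along sequences with $Q_i\to\mu$ and $\|A\psi_i\|^2\to m$. Since $\Delta=o(\epsilon)$, property 2 of Lemma 3 gives $w_i(S)\le\|A\psi_i\|^2+o(1)$. This settles the case $m=0$.

If $m>0$, the normalized vectors $A\psi_i$ form a quasimode. Along a further subsequence it has a limit measure $\nu$ carried by $Z$. For real $\chi\in C_c^\infty$, the commutator $[A,{\rm Op}(\chi)]$ tends to zero in norm. Property 1 then gives

$$\|{\rm Op}(\chi)A\psi_i\|\le\|{\rm Op}(\chi)\psi_i\|+o(1),$$

so $m\nu\le\mu$. Locking and invariance give $\mu(P)=\nu(P)=\nu(P_T)$. Consequently $m|\mu(P)-P_S|\le m\nu(g)\le\mu(g)$, which proves Eq. (18).

By Eq. (17), the average of the right side of Eq. (18) tends to $\ell(g)$. Let $g$ decrease to $\mathbf 1_Z|P_T-P_S|$, then let $Z$ decrease to $S$, and finally let $T\to\infty$. The bound tends to zero by the mean ergodic theorem.

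Finitely many seas exhaust the union of all seas up to arbitrarily small measure, and Eq. (16) controls the remainder. This proves Eq. (12).

For bounded continuous $F\ge0$, Eq. (12) gives

$$\frac1N\sum_iF(\langle P\rangle_i)\ge\frac1N\sum_iw_i(X)F(\langle P\rangle_i)\to\int_XF(\bar P)\,d\ell,$$

which completes (a).

*Part (b).* The first limit in Eq. (13) follows from Eq. (16). Equations (12) and (17) give, for every Peres operator,

$$\frac1N\sum_iw_i(Y)\,w_i(P)\to\int_Y\bar P\,d\ell=\int_YP\,d\ell.$$

Approximate $\mathbf 1_Y$ by $P$ in $L^1(\ell)$ and use the convergence in total variation. This yields $N^{-1}\sum_iw_i(Y)^2\to\ell(Y)$, and hence the second limit. The counting statements follow from the inequality $|\mathbf 1_{w>1/2}-w|\le2w(1-w)$.

Choose symmetric $P_k\in C_c^\infty$ that are dense in the unit ball of symmetric continuous functions vanishing at infinity. Put

$$\varrho(\mu,\nu)=\sum_{k\ge1}2^{-k}|\mu(P_k)-\nu(P_k)|.$$

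Equation (12) implies

$$\frac1N\sum_i\int_X\varrho(Q_i,\mu_z)\,dw_i(z)\to0. \tag{19}$$

For a regular state, choose $z_i\in\mathcal R$ at which the integrand does not exceed its $w_i$-mean over $\mathcal R$. Since $w_i(\mathcal R)>1/2$, Eq. (19) gives $N^{-1}\sum_{i\ \rm regular}\varrho(Q_i,\mu_{z_i})\to0$. This proves Eq. (14). The same argument applies to the states with $w_i(S)>1/2$. ∎

### D. A measure of chaos

In Ref. [1] the Peres method gave no number to compare with $f_{\rm reg}$. Theorem 3 supplies one. States of a sea accumulate at one point in the space of Peres averages, whereas regular states spread over a continuum.

The distance $\varrho(Q_i,Q_j)$ depends only on the averages of the operators $P_k$, taken in anti-Wick ordering. Define

$$\mathcal C=\lim_{\eta\downarrow0}\ \lim_{r\downarrow0}\ \lim_{\hbar\to0}\ \frac1N\sum_i\Big[\frac1N\sum_je^{-\varrho(Q_i,Q_j)/r}\Big]^\eta. \tag{20}$$

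The innermost limit is taken along any subsequence on which the empirical distribution of the $Q_i$ converges. Such subsequences exist by compactness.

**Corollary.** *For every $B$, almost every $W$ and every regular energy $E$,*

$$\sum_{{\rm seas}\ S}\ell(S)\ \le\ \mathcal C\ \le\ 1-f_{\rm reg}(E).$$

*If tori and seas fill the shell up to a null set, no subsequence is needed and $\mathcal C=1-f_{\rm reg}(E)$.*

*Proof.* Let $\mathcal P$ be the limiting distribution of the $Q_i$. The two inner limits in Eq. (20) give $\int\mathcal P(\{\mu\})^\eta\,d\mathcal P(\mu)$. Hence $\mathcal C$ is the total mass of the atoms of $\mathcal P$.

By Eq. (19), $\mathcal P$ dominates the image of $\ell|_X$ under $z\mapsto\mu_z$. Each sea thus gives its own atom, of mass at least $\ell(S)$.

By Eq. (17), the mean of $\mathcal P$ is $\ell$. Therefore $\mathcal P$ has no atom at a measure singular to $\ell$, and in particular none at a torus measure. Its nonatomic part has mass at least $f_{\rm reg}$.

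If $\ell(X)=1$, the domination is an equality and determines $\mathcal P$. ∎

## V. Conclusions

The agreement between Peres lattices and classical dynamics seen in Ref. [1] holds as a theorem for generic planar quantizations of the GCM. At every coupling and every regular energy, the fraction of regular states tends to the fraction of Diophantine tori. Almost every regular state takes the averages of one torus for all observables at once, and almost all other states avoid the tori. This is the separation part of Percival's conjecture, obtained without information about the irregular motions.

The results have the following limits.

* For $W=0$, the correspondence is proved only for the lattice of $H'$. The lattice of $L^2$ requires the generic correction.
* The states belonging to $\Sigma_E\setminus X$ are not described individually. Whether tori and seas fill the shell is an open question of classical dynamics. The full limiting distribution and the equality $\mathcal C=1-f_{\rm reg}$ depend on it; the other statements do not.
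* Our $f_{\rm reg}$ is defined by Diophantine tori. We have not shown that it equals the fraction found with numerical stability indicators.
* The limit is taken along sequences of $\hbar$, and no rate is obtained.
* The five-dimensional quantization is not treated.
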